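# Dynamical Instability of Topological and Non-Topological Bions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landau–Lifshitz bions were recently observed in an SU(2) subspace of a ferromagnetic spin-1 Bose–Einstein condensate. We prove that at zero quadratic Zeeman shift every bion at rest, on either branch and at any frequency, is exponentially unstable against perturbations that leave this subspace. For non-topological bions we obtain the exact small-amplitude asymptotics of a growth rate, and a lower bound at the upper end of the experimental amplitude range. Every topological bion has exactly one growing complex mode outside the subspace. A negative quadratic Zeeman shift along the easy axis, of magnitude above $2n|c_1|$, removes the instability for all bions at once. The results hold at constant density and persist for sufficiently weak compressibility.

---

Bions are precessing bound states of two domain walls in the easy-axis Landau–Lifshitz equation (LLE) [1]. The LLE also describes immiscible binary condensates [2,3]. Schmutz *et al.* [4] have realized both bion branches in a spin-1 condensate at vanishing quadratic Zeeman shift. Their simulations with ideal initial states show stable bions. Including the longitudinal magnetization $F_z$ created by the imprint shortens the lifetime to about the observed value.

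This leaves open whether the bions are stable objects that were perturbed too strongly, or whether they amplify arbitrarily weak perturbations. The closest earlier result is due to Yu and Blakie [5], who found numerically a "spin-twist" instability of a single domain wall. Spectra of trapped spinor solitons have also been computed [6]. We know of no previous stability theorem for bions in the spin-1 system.

Here we settle the linear problem for both branches, without restriction on amplitude or width. The work is entirely analytical and concerns the mean-field dynamics on the infinite line.

*Theoretical Description*—We use the spin-1 Hamiltonian of Ref. [4], with background density $n$, density coupling $c_0$ and spin coupling $c_1<0$. Time is $T=2t/t_s$, with $t_s=\hbar/(n|c_1|)$. The coordinate $X$ is measured in units of $\hbar/\sqrt{4Mn|c_1|}$. We expand the spinor in eigenstates of $f_x$:

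$$
\frac{\boldsymbol\psi}{\sqrt n}=\frac{\psi_+}{2}\begin{pmatrix}1\\ \sqrt2\\ 1\end{pmatrix}+\frac{\psi_-}{2}\begin{pmatrix}-1\\ \sqrt2\\ -1\end{pmatrix}+\frac{i\chi}{\sqrt2}\begin{pmatrix}1\\0\\-1\end{pmatrix}.
$$

With $S=\psi_+\psi_--\chi^2/2$ and $\mathcal N=|\psi_+|^2+|\psi_-|^2+|\chi|^2$, the spin density obeys $|\mathbf F|^2/n^2=\mathcal N^2-4|S|^2$. After removing the chemical potential, the Gross–Pitaevskii equations become

$$
\begin{aligned}
i\partial_T\psi_\pm&=(-\partial_X^2+V)\psi_\pm+S\bar\psi_\mp,\\
i\partial_T\chi&=(-\partial_X^2+V+\Delta)\chi-S\bar\chi .
\end{aligned}\tag{1}
$$

Here $V=g(\mathcal N-1)$ and $g=(c_0+c_1)/(2|c_1|)$. We have allowed for a quadratic shift $q_xf_x^2$ along the easy axis, with $\Delta=-q_x/(2n|c_1|)$. The experiment has $\Delta=0$.

As in Ref. [4], we first take the constant-density limit, in which $V$ is the multiplier enforcing $\mathcal N=1$. The invariant subspace $\chi=0$ is the spin-nematic subspace. On it, $F_x=|\psi_+|^2-|\psi_-|^2$ and $Q_0+iQ_{yz}=2\bar\psi_+\psi_-$ obey the LLE.

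Up to the origin of time, the bions of Refs. [1,4] are $\psi_+=u$, $\psi_-=ve^{-i\Omega T}$. With $\kappa=\sqrt{1-\Omega}$,

$$
(u,v)=\frac{(\sqrt\Omega\cosh\kappa X,\ \kappa)}{\sqrt{1+\Omega\sinh^2\kappa X}},\qquad 0<\Omega<1\quad\text{(non-topological)},\tag{2}
$$

$$
(u,v)=\frac{(\sqrt\omega\sinh\kappa X,\ \kappa)}{\sqrt{1+\omega\cosh^2\kappa X}},\qquad \Omega=-\omega<0\quad\text{(topological)}.\tag{3}
$$

On both branches $V=2\Omega v^2-3W^2$, where $W=uv$ (Appendix A).

Equations (1) are invariant under $\chi\to-\chi$, so $\chi$ decouples from the other perturbations at first order. Writing $\chi=e^{-i\Omega T/2}\eta$ and $H=-\partial_X^2+V$ gives

$$
i\partial_T\eta=\left(H-\tfrac{\Omega}{2}+\Delta\right)\eta-W\bar\eta.\tag{4}
$$

The last term converts a pair of atoms from $\psi_+$ and $\psi_-$ into two atoms in $\chi$. Growth of $\chi$ is visible in $F_z=-\sqrt2\,\mathrm{Im}[(\bar\psi_+-\bar\psi_-)\chi]$.

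*Instability of bions*—For $\Omega>2\Delta$, the bion can emit pairs of free magnons. We show that the gain from this process always exceeds the loss caused by their escape.

**Theorem 1.** *Let $0<\Omega<1$ and $0\le\Delta<\Omega/2$. Equation (4) has a solution $e^{\gamma T}\eta_0$ with $\gamma>0$ and $0\ne\eta_0\in H^2(\mathbb R)$. For $\Delta=0$ it can be chosen so that*

$$
\gamma=\Big(1-\tfrac1{\sqrt2}\Big)\kappa+o(\kappa)\quad\text{as }\Omega\to1,\qquad\quad \gamma>0.1469\quad\text{at }\Omega=\tfrac12 .\tag{5}
$$

A single trial function proves the instability at every amplitude; see Appendix B.

Topological bions rotate in the opposite sense and cannot emit two free magnons. For them $W$ is odd. Let $\mathcal P$ be the reflection $X\to-X$ and put $Z=\mathrm{Re}\,\eta+i\mathcal P\,\mathrm{Im}\,\eta$. Then Eq. (4) is equivalent to

$$
i\partial_TZ=\mathcal PLZ,\qquad L=H+\tfrac\omega2+\Delta-W.\tag{6}
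$$

**Theorem 2.** *Let $\Delta=0$. For every $\omega>0$, the operator $\mathcal PL$ has exactly one eigenvalue with positive imaginary part, counted with multiplicity.*

The energy $L$ has one negative direction. This alone does not imply instability, since that direction could belong to a mode of real frequency. Appendix C excludes such a mode both in the spectral gap and in the continuum.

*Suppression of the instability*—The shift $\Delta$ leaves the bions unchanged and acts only on $\chi$. A negative quadratic shift was proposed in Ref. [2] to eliminate the third component, and its effect on a single wall was studied in Ref. [7]. We obtain a sufficient value that is independent of the bion.

**Theorem 3.** *If $\Delta>1$, then for every bion (2) or (3), all $H^1$ solutions of Eq. (4) are bounded in $H^1$ for all time.*

By Theorem 1, no $\Delta\in[0,1/2)$ has this property. The uniform bound is therefore optimal within a factor of two.

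The instability is also not an artifact of the density constraint.

**Theorem 4.** *Fix a bion and $\Delta$. For all sufficiently large finite $g$, Eqs. (1) have an exact bion with the same frequency, whose profile differs from (2) or (3) by $O(1/g)$. It is exponentially unstable under the hypotheses of Theorem 1 or 2. For $\Delta>1$, its linearized $\chi$ dynamics is bounded.*

Both theorems are proved in Appendix D.

*Observable Timescales*—The phase amplitude $A$ of Ref. [4] satisfies $\kappa=\sin(A/2)$. The small-amplitude growth rate in Eq. (5) is thus of first order in $A$. It exceeds the nonlinear frequency shift $1-\Omega=\kappa^2$ when $A$ is small.

The experiment covers $A\le\pi/2$ and has $t_s\approx111$ ms. At $A=\pi/2$, Eq. (5) gives an e-folding time $t_s/(2\gamma)$ below $0.38$ s. The unstable mode grows by more than a factor of six per bion period. Within the linear regime, a tenfold weaker seed delays a given level of $F_z$ by less than $0.9$ s. These times are comparable to the reported observation window of one to two seconds.

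An ideal phase imprint keeps the $m_F=\pm1$ amplitudes equal, so that $\chi=0$ at all times. The stability seen in such simulations is therefore consistent with our theorems.

To use Theorem 3, one can rotate the easy axis onto the bias field after the imprint and tune $q<-2n|c_1|$. For the parameters above, this means $q/h\lesssim-2.9$ Hz.

*Discussion and outlook*—At zero quadratic shift, no bion at rest is linearly stable in the constant-density spin-1 system. The winding of the spinor phase does not prevent the instability, while a shift of a few hertz along the easy axis removes it.

We have not determined the nonlinear end state, the size of the topological growth rate, or an explicit threshold for $g$ in Theorem 4. These questions remain open, as does the case of moving bions.

---

## APPENDIX

We first collect identities for the profiles and then prove the four theorems. Primes denote $\partial_X$. Norms and scalar products are those of $L^2(\mathbb R)$.

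## A. Identities for the bion profiles

Define $R=\sqrt\Omega\,v\sinh\kappa X$ on branch (2) and $R=\sqrt\omega\,v\cosh\kappa X$ on branch (3). In both cases,

$$
u^2+v^2=1,\quad R^2=u^2-\Omega,\quad u'=v^2R,\quad v'=-uvR,\quad R'=uv^2.\tag{A1}
$$

Differentiating again, with $V=2\Omega v^2-3u^2v^2$, gives

$$
Hu=-v^2u,\qquad Hv=(\Omega-u^2)v,\qquad HR=-(1-2\Omega)v^2R.\tag{A2}
$$

The first two relations verify that the bions solve Eqs. (1).

We also use the ground-state representation. For $\mathcal M=-\partial_X^2+U$, a function $\phi>0$ on an interval, and real $f=\phi w$,

$$
\int(f'^2+Uf^2)=\int\big[\phi^2w'^2+\phi(\mathcal M\phi)w^2\big]+\Big[\frac{\phi'}{\phi}f^2\Big].\tag{A3}
$$

We call $\phi$ a supersolution if $\mathcal M\phi\ge0$.

## B. Non-topological bion

### 1. Instability criterion

We use a version of the Birman–Schwinger principle [8]. On this branch $0<W\le1/2$. Put $E=\Omega/2-\Delta>0$ and

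$$
B(\gamma)=W^{1/2}(H-E-i\gamma)^{-1}W^{1/2},\qquad\gamma>0.
$$

This operator is compact, has a symmetric kernel, and is norm-continuous in $\gamma$. Also $\|B(\gamma)\|\le1/(2\gamma)$. Hence, if $\|B(\gamma_0)\|>1$, there is a $\gamma>\gamma_0$ with $\|B(\gamma)\|=1$.

At this $\gamma$, the real-linear map $\xi\mapsto B\bar\xi$ is compact, has norm one, and is self-adjoint for $\mathrm{Re}\langle\cdot,\cdot\rangle$. It anticommutes with multiplication by $i$, so both $\pm1$ are eigenvalues. Take $\xi=B\bar\xi\neq0$ and set $\eta_0=(H-E-i\gamma)^{-1}W^{1/2}\bar\xi$. Then $W^{1/2}\eta_0=\xi$, and

$$
(H-E-i\gamma)\eta_0=W\bar\eta_0 .
$$

Thus $e^{\gamma T}\eta_0$ solves Eq. (4). It suffices to find $\gamma_0>0$ with $\|B(\gamma_0)\|>1$.

### 2. Trial function

Write $K=\sqrt{E+i\gamma_0}=K_1+i\theta/2$, with $K_1>0$ and $0<\theta<\kappa$. Then $\gamma_0=K_1\theta$ and $4K_1^2=4E+\theta^2$. Choose

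$$
\zeta=(u+R/\kappa)e^{iKX}=u(1+\tanh\kappa X)e^{iKX}\in H^2 .
$$

By (A1) and (A2),

$$
(H-K^2)\zeta=-v^2(\alpha u+\beta R)e^{iKX},\qquad \alpha=1+\frac{2iK}{\kappa},\quad\beta=\frac{1-2\Omega}{\kappa}+2iK .
$$

The function $\xi=W^{-1/2}(H-K^2)\zeta$ lies in $L^2$, and $B\xi=W^{1/2}\zeta$. We must show that $\mathcal Q=\|\xi\|^2-\|B\xi\|^2$ is negative.

Write $\langle f\rangle=\int fe^{-\theta X}dX$. Using $R^2=u^2-\Omega=\kappa^2-v^2$,

$$
\begin{aligned}
\mathcal Q={}&(|\alpha|^2+|\beta|^2+1+\kappa^{-2})\langle Wv^2\rangle+2(\mathrm{Re}\,\alpha\bar\beta+\kappa^{-1})\langle v^3R\rangle\\
&-\Omega|\beta|^2\langle v/u-W\rangle-2\langle W\rangle-2\kappa^{-1}\langle vR\rangle .
\end{aligned}\tag{B1}
$$

Equation (2) gives $W\pm vR=\kappa\,\mathrm{sech}(\kappa X\mp y_0)$, where $y_0=\mathrm{arcosh}\,\Omega^{-1/2}$. With $I=\pi/\cos(\pi\theta/2\kappa)$, it follows that

$$
\langle W\rangle=I\cosh\frac{\theta y_0}{\kappa},\qquad\langle vR\rangle=-I\sinh\frac{\theta y_0}{\kappa},\qquad\langle v/u\rangle=\frac I{\sqrt\Omega}.
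$$

Integrating $(vR)'=W(2v^2-\kappa^2)$ and $W'=vR(2v^2-1)$ by parts gives the remaining moments:

$$
2\langle Wv^2\rangle=\kappa^2\langle W\rangle+\theta\langle vR\rangle,\qquad2\langle v^3R\rangle=\langle vR\rangle+\theta\langle W\rangle .
$$

As $\gamma_0\to0$, Eq. (B1) therefore yields

$$
\frac{2\mathcal Q}{\pi}\to-1-4\Delta+\big[(1-2\Omega)^2+4E\kappa^2\big]\frac{1-\sqrt\Omega}{1+\sqrt\Omega}.
$$

The square bracket is at most $1-2\Omega\kappa^2<1$, so the limit is negative. This proves the instability.

Now take $\Omega=1/2$, $\Delta=0$ and $\theta=2\kappa/5$. Then $|\alpha|^2=2.52$, $|\beta|^2=1.16$ and $\mathrm{Re}\,\alpha\bar\beta=1.92\kappa$, all exactly. With $z_0=\frac25\ln(1+\sqrt2)$,

$$
\mathcal Q/I=1.034\cosh z_0-1.256\,\kappa\sinh z_0-1.16\,\kappa<0,
$$

because $\cosh z_0<1.063$ and $\sinh z_0>0.359$. Hence $\gamma>\gamma_0=\sqrt{0.0216}>0.1469$.

### 3. Small amplitudes

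This limit is a parametric three-wave decay [9] with the solvable sech profile of Ref. [10]. Let $\Delta=0$, $\gamma=\kappa\Gamma$ with fixed $\Gamma>0$, and $K=\sqrt{E+i\gamma}$.

We have $\|V\|_{L^1}=O(\kappa)$ and $\int W=\pi$. The Born series then shows that replacing the resolvent kernel by $ie^{iK|X-X'|}/(2K)$ changes $B$ by $O(\kappa)$ in Hilbert–Schmidt norm. In the variable $y=\kappa X$, we have $W/\kappa\to\mathrm{sech}\,y$ in $L^1$. Therefore

$$
B=\tfrac{i}{\sqrt2}\big(\mathcal U\mathcal V\mathcal U^*+\mathcal U^*\mathcal V^*\mathcal U\big)+o(1),\qquad \mathcal U=e^{iy\,\mathrm{Re}K/\kappa}.
$$

Here $\mathcal V$ has kernel $\sqrt{\mathrm{sech}\,y\ \mathrm{sech}\,y'}\,e^{-\Gamma(y-y')/\sqrt2}$ for $y>y'$, and zero otherwise.

Since $\mathcal V$ is compact and $\mathcal U^{\pm2}\to0$ weakly, each summand times the adjoint of the other tends to zero in norm, in either order. Hence $\|B\|\to\|\mathcal V\|/\sqrt2$.

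Put $\tau=\frac12+\Gamma/\sqrt2$ and $\phi_\pm=e^{\pm y/2}\mathrm{sech}^{\tau+1/2}y$. Differentiation verifies $\mathcal V\phi_-=\phi_+/\tau$ and $\mathcal V^*\phi_+=\phi_-/\tau$. These functions are positive, so the Schur test gives $\|\mathcal V\|=1/\tau$. Thus

$$
\|B(\kappa\Gamma)\|\to(\Gamma+1/\sqrt2)^{-1}.
$$

For small $\kappa$, the norm crosses one in any prescribed neighborhood of $\Gamma=1-1/\sqrt2$. This completes the proof of Theorem 1. ∎

## C. Topological bion

Throughout this appendix $\Delta=0$. We set

$$
s=\sqrt\omega,\qquad z=2\omega+1,\qquad k=\frac{s}{\sqrt{2z}},\qquad e_2=\frac\omega2-k^2=\frac{\omega^2}{z}.
$$

Note that $\max(s,\kappa|u|)\le R\le\kappa$.

### 1. A negative direction

**Lemma 1.** *The lowest eigenvalue of $L$ satisfies $e_1<-z/4$.*

*Proof.* Take $f=v(R+\epsilon u)$ with $\epsilon=1/(3\kappa)$. Apply (A3) with $\phi=v$, substitute $dX=du/(v^2R)$, and discard odd terms:

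$$
\tfrac12\langle f,(L+\tfrac z4)f\rangle=\int_0^1\Big\{\frac{v^4u^2}{R}+(\tfrac14-u^2)R+\epsilon^2v^4R+\epsilon^2(\tfrac14-u^2)\frac{u^2}{R}-2\epsilon u^2v\Big\}du .
$$

The first term contributes at most $1/(6\kappa)$, the third at most $8/(135\kappa)$, and the last exactly $-\pi/(24\kappa)$. Their sum is below $1/10$. The fourth contribution is negative by Chebyshev's integral inequality, since $u^2/R$ increases while $\frac14-u^2$ decreases and has negative mean.

For the second term, use $\partial_u(uv^2R)=(1-4u^2)R+\kappa^2u^2/R$, followed by Jensen's inequality for the measure $3u^2du$:

$$
\int_0^1(\tfrac14-u^2)R\,du=-\frac{\kappa^2}{4}\int_0^1\frac{u^2}{R}du\le-\frac{\kappa^2}{12\sqrt{\kappa^2-2/5}}<-\frac1{10}.
$$

The total is negative. Since the essential spectrum of $L$ is $[\omega/2,\infty)$, the claim follows. ∎

### 2. The remaining spectrum

**Lemma 2.** *Apart from the simple eigenvalue $e_1$, the spectrum of $L$ lies in $[e_2,\infty)$.*

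*Proof.* Put $c=1/(\kappa^2+2k\kappa)$ and $\mu=2k\kappa+1/z$. Then

$$
1-c=c(\omega+2k\kappa),\qquad2k\kappa-1+c=c\omega\mu.\tag{C1}
$$

The function $\phi_0=u-cv$ has a single zero $X_1>0$. By the min–max principle, it suffices to show that $\mathcal M=L-e_2=H-W+k^2$ is nonnegative on functions vanishing at $X_1$. By density, we may take these to have compact support away from $X_1$.

For constant $j$, Eqs. (A1) and (A2) give

$$
\mathcal M(\phi_0e^{-jX})=e^{-jX}\big[vG_j+(k^2-j^2)\phi_0\big],
$$

$$
G_j=c\omega-(1-c)u(u+v)+2jR(v+cu).
$$

**(i) The region $X>X_1$.** From $R\ge\kappa u$ and (C1), we get $G_k\ge c\omega(v^2+\mu uv)>0$. So $\phi_0e^{-kX}$ is a positive supersolution.

**(ii) The region $0\le X<X_1$.** Here $v+cu\ge v+u^2/v\ge1$, so $-G_{-j}\ge2js-c\omega$ for $j\geq0$. Thus $-\phi_0e^{jX}$ is a positive supersolution whenever $cs/2\le j\le k$. This range is nonempty because $cs/2\le s/(2\kappa)\le k$.

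**(iii) The region $X\le0$, for $\omega\ge1/5$.** With $y=\kappa|X|$, we have $R=\kappa|u|+sve^{-y}$ and $|u|/v=(s/\kappa)\sinh y$. Using (C1) and $e^{-y}\sinh y\le1/2$,

$$
-\frac{G_{-k}}{c\omega v^2}\ge-1-\frac k\kappa+A_1\sinh y+A_2e^{-y},
$$

where

$$
A_1=\frac{\mu s}{\kappa}=\frac{z-1}{\sqrt{2z}}+\frac1z\sqrt{\frac{z-1}{z+1}},\qquad A_2=\frac{2k}{cs}=\frac{z+1}{\sqrt{2z}}+\sqrt{1-z^{-2}} .
$$

Since $z\ge7/5$, we have $A_2\ge\sqrt2+0.69>2$.

Also $A_1\ge1/2$. For $z\ge2$ its first term suffices. On $[7/5,2]$ its two terms are at least $0.23$ and $1/\sqrt{12}$. The latter bound holds because $12(z-1)-z^2(z+1)$ is concave and nonnegative at both endpoints.

Finally, $k/\kappa=(4\omega+6+2/\omega)^{-1/2}<0.3$, whereas $\frac12\sinh y+2e^{-y}\ge\sqrt7/2>1.3$. Hence $-\phi_0e^{kX}$ is a positive supersolution on all of $(-\infty,X_1)$. With (i) and (A3), this proves the lemma for $\omega\ge1/5$.

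**(iv) The region $X\le0$, for $\omega\le1/5$.** On $[0,X_1)$ use (ii) with $j=cs/2$. On $X\le0$ write $f=(v-u)w$. There $(v-u)^2=1+2|W|$ and $(H-W)(v-u)=-\omega v$. By (A3), the quadratic form on $(-\infty,X_1)$ is at least

$$
\int_{-\infty}^0(w'^2+k^2w^2-Yw^2)\,dX+m\,w(0)^2,\tag{C2}
$$

with

$$
Y=\omega v^2+\frac{2\omega^2}{z}|W|,\qquad m=s\Big(\omega+2k\kappa-\frac c2\Big)\ge-k .
$$

For each $X\le0$,

$$
\int_{-\infty}^0(w'^2+k^2w^2)\ge k\,w(X)^2+k\,|w(X)^2-w(0)^2| .
$$

So (C2) is nonnegative provided that $\int_{-\infty}^0Y\le\min(2k,k+m)$.

Now $\int_{-\infty}^0v^2=\mathrm{arsinh}(1/s)$, $\int_{-\infty}^0|W|\le\pi/2$, and $\omega/z\le1/7$. The function $s\,\mathrm{arsinh}(1/s)$ is concave, and its tangent at $s=1/5$ lies below $1/5+4s/3$. Hence

$$
\frac1s\int_{-\infty}^0Y\le0.2+1.783\,s<1<\frac{2k}{s}.
$$

For $s^2\le1/5$ we also have $k/s\ge(1-s^2)/\sqrt2$ and $2k\kappa=s\sqrt{1+1/z}\ge1.309\,s$. The latter implies $1-c\ge0.96\,s$. Therefore

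$$
(k+m)/s\ge0.207+1.789\,s>0.2+1.783\,s .
$$

Both required inequalities hold. ∎

### 3. Absence of modes in the continuum

Embedded eigenvalues have been excluded for ground states of the scalar one-dimensional nonlinear Schrödinger equation [11]. That theorem does not cover Eq. (6). Here we use variables, built from the spin-rotation zero mode, in which the equations preserve positivity.

**Lemma 3.** *The equation $Lf=\lambda\mathcal Pf$ has no nonzero $L^2$ solution for real $\lambda$ with $|\lambda|\ge\omega/2$.*

*Proof.* Suppose $f$ is such a solution, which we may take real. Let $(a,b)$ be its (even, odd) parts if $\lambda>0$, and its (odd, even) parts if $\lambda<0$. With $\nu=|\lambda|-\omega/2\ge0$,

$$
(H-\nu)a=Wb,\qquad(H+\omega+\nu)b=Wa .\tag{C3}
$$

The potentials decay exponentially. By Levinson's asymptotic theorem [12], the solutions square integrable at $+\infty$ form a one-dimensional space. We normalize so that $b\sim e^{-pX}$ and $a=o(b)$, where $p=\sqrt{\omega+\nu}$. Integrating the first equation from infinity gives

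$$
a=-\frac{Wb}{(\kappa+p)^2+\nu}\,\big(1+o(1)\big).\tag{C4}
$$

On $X>0$, put $r=R/u=\kappa\coth\kappa X$ and $F=u^2-v^2$, and define

$$
\begin{gathered}
\rho=vb+ua,\qquad\sigma=vb-ua,\qquad J_1=ua'-u'a,\qquad J_2=v'b-vb',\\
J=J_1+J_2,\qquad N=J_2-J_1+r\sigma .
\end{gathered}
$$

All six functions vanish at infinity. Equations (A2) and (C3) give

$$
J_1'=-\nu ua-\tfrac12(\rho+F\sigma),\qquad J_2'=-\nu vb+\tfrac12(\rho+F\sigma).
$$

Equation (A1) gives

$$
\sigma'=-J-r(\rho+F\sigma),\qquad\rho'=-N-rF\rho .
$$

Using $W'=-rFW$, $r'=\kappa^2-r^2$ and $r^2=1+\omega/u^2$, we obtain

$$
\begin{aligned}
-J'&=\nu\rho, &\qquad -N'&=\frac{\omega}{u^2}\rho+(\omega+\nu)\sigma+rJ,\\
-\Big(\frac\rho W\Big)'&=\frac NW, &-\Big(\frac\sigma W\Big)'&=\frac{J+r\rho}{W}.
\end{aligned}\tag{C5}
$$

Every coefficient on the right is nonnegative.

By (C4) and $\kappa>1$, both $\rho$ and $\sigma$ are positive near infinity. On any interval $(X_*,\infty)$ where they are positive, (C5) gives $J\ge0$ and $N>0$. Then $\rho/W$ and $\sigma/W$ increase toward the left, so neither can vanish at $X_*>0$. Thus $\rho,\sigma>0$ on $(0,\infty)$.

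If $b$ is odd, then $\sigma/W=b/u-a/v$ is smooth at the origin. But $r\to\infty$ there, and $\rho/W$ is bounded below by a positive constant near the origin. By (C5), $(\sigma/W)'\to-\infty$, a contradiction.

If $b$ is even, then $a$ is odd and $J_1(0)=J_2(0)=0$. For $\nu>0$ this contradicts $J(0)=\nu\int_0^\infty\rho>0$. For $\nu=0$ we have $J\equiv0$ and $2J_1'=\sigma'/r$. Integration by parts gives

$$
2J_1(0)=\int_0^\infty\sigma\,\mathrm{sech}^2(\kappa X)\,dX>0,
$$

again a contradiction. ∎

### 4. Proof of Theorem 2

We use Pontryagin's theorem [13], whose application to soliton stability is developed in Ref. [14], in the following form. Let a Hermitian form on a Hilbert space be represented by a bounded, boundedly invertible operator with exactly one negative direction. Then every bounded operator symmetric for this form has an eigenvector on which the form is nonpositive.

By Lemmas 1 and 2, $\langle\cdot,L\,\cdot\rangle$ is such a form on $H^1$. The operator $L^{-1}\mathcal P$ is bounded, injective and symmetric for it. Hence there is an $f\in H^2$ with

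$$
\|f\|=1,\qquad Lf=\lambda\mathcal Pf,\qquad\langle f,Lf\rangle\le0 .
$$

Lemma 2 gives $(L-e_1)(L-e_2)\ge0$, and Lemma 1 gives $e_1+e_2<0$. Consequently,

$$
|\lambda|^2=\|Lf\|^2\ge(e_1+e_2)\langle f,Lf\rangle+|e_1|e_2>\frac z4\cdot\frac{\omega^2}{z}=\frac{\omega^2}4 .
$$

By Lemma 3, $\lambda$ is not real. Since $\mathcal PL$ is a real operator, $\bar\lambda$ is also an eigenvalue, and one of the two lies in the upper half-plane.

By symmetry of $L^{-1}\mathcal P$, the form vanishes identically on the span of all generalized eigenvectors with $\mathrm{Im}\,\lambda>0$. A nondegenerate form with one negative direction allows such a subspace to have dimension at most one. ∎

## D. Quadratic shift and finite compressibility

### 1. Proof of Theorem 3

By (A2) and (A3), $H-\Omega+u^2\ge0$. Likewise $H+v^2\ge0$, on all functions for branch (2) and on odd functions for branch (3). For $a$ in this class and any $b\in H^1$,

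$$
\langle a,Ha\rangle+\langle b,(H-\Omega)b\rangle-2\,\mathrm{Re}\langle a,Wb\rangle\ge-\|va+ub\|^2\ge-\|a\|^2-\|b\|^2.\tag{D1}
$$

On branch (2), the choices $b=\pm a$ give $H-\Omega/2\mp W\ge-1$. The conserved energy of Eq. (4),

$$
\langle\eta,(H-\tfrac\Omega2+\Delta)\eta\rangle-\mathrm{Re}\int W\eta^2,
$$

is therefore at least $(\Delta-1)\|\eta\|^2$.

On branch (3), Eq. (6) conserves $\langle Z,(L+\frac\omega2\mathcal P)Z\rangle$. Let $a$ and $b$ be the odd and even parts of $Z$. Then (D1) bounds this quantity below by $(\Delta-1)\|Z\|^2$.

Since $V$ and $W$ are bounded, both conserved forms are equivalent to the squared $H^1$ norm when $\Delta>1$. ∎

### 2. Proof of Theorem 4

Write $(u,v)=(\cos\vartheta_0,\sin\vartheta_0)$. We seek a solution $\psi_+=\varrho\cos\vartheta$, $\psi_-=\varrho\sin\vartheta\,e^{-i\Omega T}$, $\chi=0$. Equations (1) become

$$
(\varrho^2\vartheta')'=\tfrac14\varrho^4\sin4\vartheta-\tfrac\Omega2\varrho^2\sin2\vartheta,\tag{D2}
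$$

$$
-\varrho''+g(\varrho^2-1)\varrho=\mathcal F:=-\varrho\big(\vartheta'^2+\tfrac12\varrho^2\sin^22\vartheta-\Omega\sin^2\vartheta\big).\tag{D3}
$$

At $(\varrho,\vartheta)=(1,\vartheta_0)$, Eq. (D2) holds and $\mathcal F=V$.

The linearization of (D2) in $\vartheta$ is $-\partial_X^2+\cos4\vartheta_0-\Omega\cos2\vartheta_0$. Its essential spectrum is $[\kappa^2,\infty)$, and its kernel is spanned by $\vartheta_0'=-vR$. We take $\vartheta-\vartheta_0$ even on branch (2) and odd on branch (3). In each case the kernel has the opposite parity. The implicit function theorem then gives $\vartheta-\vartheta_0\in H^4$ as a smooth function of small even $\varrho-1\in H^3$.

With $\varrho=1+h/(2g)$, Eq. (D3) reads

$$
h=\Big(1-\frac{\partial_X^2}{2g}\Big)^{-1}\Big(\mathcal F-\frac{3h^2}{4g}-\frac{h^3}{8g^2}\Big).
$$

The inverse has norm at most one on $H^3$. On the unit ball about $V$ in the even subspace of $H^3$, the right side equals $V+O(1/g)$ and has Lipschitz constant $O(1/g)$. For large $g$ it thus has a fixed point $h=V+O(1/g)$.

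The linearized $\chi$ equation about this exact solution is Eq. (4), with $V$ replaced by $g(\varrho^2-1)$ and $W$ by $\frac12\varrho^2\sin2\vartheta$. Both changes preserve parity and are $O(1/g)$ in the supremum norm.

The generator of Eq. (4), written for $(\mathrm{Re}\,\eta,\mathrm{Im}\,\eta)$, is a relatively compact perturbation of a skew-adjoint operator. Its unstable eigenvalues are therefore isolated and of finite multiplicity, and they persist under small bounded perturbations [15]. For $\Delta>1$, the conserved forms of Appendix D.1 remain coercive. ∎

## References

[1] A. M. Kosevich, B. A. Ivanov, and A. S. Kovalev, Phys. Rep. **194**, 117 (1990).

[2] X. Chai, L. You, and C. Raman, *Magnetic solitons in an immiscible two-component Bose-Einstein condensate*, arXiv:2011.11462.

[3] G. Brochier *et al.*, *Breathing and Fission of Magnetic Multi-Solitons*, arXiv:2603.09357.

[4] A. Schmutz *et al.*, *Experimental Observation of Topological and Non-Topological Bions*, arXiv:2611.40839.

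[5] X. Yu and P. B. Blakie, Phys. Rev. Research **3**, 023043 (2021).

[6] G. C. Katsimiga, S. I. Mistakidis, P. Schmelcher, and P. G. Kevrekidis, New J. Phys. **23**, 013015 (2021).

[7] H. Takeuchi, Phys. Rev. A **105**, 013328 (2022).

[8] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978).

[9] D. J. Kaup, A. Reiman, and A. Bers, Rev. Mod. Phys. **51**, 275 (1979).

[10] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).

[11] C. Collot, P. Germain, and E. Pacherie, *Absence of embedded spectrum for nonlinear Schrödinger equations linearized around one dimensional ground states*, arXiv:2503.02957.

[12] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems* (Clarendon Press, 1989).

[13] L. S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. **8**, 243 (1944).

[14] M. Chugunova and D. Pelinovsky, *Count of eigenvalues in the generalized eigenvalue problem*, arXiv:math/0602386.

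[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. IV.
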